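# Quantum algorithm for high-dimensional nonlinear stochastic differential equations with full-rank noise

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider estimating expectations for the $N$-dimensional stochastic differential equation (SDE) $dX_t=(A(t)X_t+F(t)X_t^{\otimes s})dt+B(t)dW_t$ on a quantum computer. The known algorithm based on Carleman linearization handles linear test functions, and its cost and admissible nonlinearity are governed by the Schatten 1-norm of $B$. This norm is of order $N$ when every coordinate is noisy. We replace it by the spectral norm when $s$ is odd and $F$ has a factorized form that includes entrywise and sparse nonlinearities. For general $F$, we replace it by the Frobenius norm. Under a weak-nonlinearity condition, our algorithm estimates multi-time polynomial expectations to normalized accuracy $\epsilon$ with $\tilde O((1+\alpha_A\min\{T,1/\eta\})/\epsilon)$ queries, independently of $N$. Here $\alpha_A$ bounds $\|A\|$, $T$ is the time horizon, and $\eta\ge0$ is the dissipation rate. For monotone factorized nonlinearities, the condition is also independent of $N$. We prove that the query complexity is optimal up to logarithms, and that $\tilde\Omega(\sqrt N)$ queries are necessary for full-rank noise if either oddness or the factorized form is dropped.

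## 1 Introduction

Quantum solvers for high-dimensional nonlinear ordinary differential equations (ODEs) [2–5] have recently been joined by solvers for SDEs [1, 6–10]. In many SDEs of interest, such as Langevin equations, every coordinate has its own noise. This paper gives an algorithm for weakly nonlinear SDEs of this kind whose query complexity does not depend on the dimension.

We study
$$
dX_t=\big(A(t)X_t+F(t)X_t^{\otimes s}\big)dt+B(t)\,dW_t,\qquad X_0=X_{\rm ini}\in\mathbb R^N, \tag{1}
$$
on $[0,T]$. Here $s\ge2$, $W$ is an $m$-dimensional Brownian motion, $X_{\rm ini}$ is deterministic, and the real matrices $A,F,B$ are Lipschitz in $t$. We write $\alpha_A$ and $\alpha_F$ for the block-encoding normalizations of $A$ and $F$, and $\eta$ for the dissipation rate of $A$.

Miyamoto [1] treated Eq. (1) by Carleman linearization (CL). Theorem 6 of that paper estimates expectations of linear functions of $X$. Its error analysis requires
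$$
2\alpha_FU^{s-1}\le\eta e^{-\eta T},\qquad \|X_{\rm ini}\|\le U/2, \tag{2}
$$
where $U$ is $\|B\|_{S_1}\sqrt T$ times a logarithmic factor, and its cost is proportional to $\|B\|_{S_1}$. For $B=\sigma I$, the nonlinearity must therefore be $O(N^{1-s})$, and the cost is linear in $N$. Ref. [1] points out the dependence of the cost on the rank of the noise, and leaves polynomial test functions open.

We remove both restrictions. Let $\tau$ be of order $\min\{T,1/\eta\}$. For an odd, monotone, factorized nonlinearity, our condition is
$$
\alpha_F\tau\Big(\|X_{\rm ini}\|+\sigma\sqrt{\tau\log(1/\epsilon)}\Big)^{s-1}\le c_0 ,
$$
where $c_0$ is a constant and $\sigma$ only has to bound the spectral norm of $B$. This covers the quartic Langevin equation used as the example in Ref. [1], in any dimension, at a coupling and temperature independent of $N$. Without monotonicity, only the argument of the logarithm changes.

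With full-rank noise, $\|X_t\|$ is of order $\sqrt N$. This raises two questions.

- Can the truncation error be controlled without a bound on $\|X_t\|$?
- Can the retained terms be evaluated without encoding the moments $\mathbb E[X_t^{\otimes j}]$, whose norms grow with $N$?

We start from the classical expansion of the solution in trees and Wick pairings [11]. For the first question, we prove a dimension-free moment bound for polynomials built from entrywise products and contractions (Lemma 3). The proof applies the Aida–Stroock inequality [12] to higher derivatives, an idea used by Adamczak and Wolff [13], in a norm designed to behave well under products. For the second question, we use that all interaction vertices have even degree. Each diagram then splits into trails, and a quantum register can follow these trails with no loss of normalization (Lemma 6). The underlying norm bound is of the type proved by Mingo and Speicher [14] for graphs of matrices.

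Table 1 compares our result with the closest work. Bravyi et al. [7, 8] also allow noise on every coordinate, and they allow strong nonlinearity. They require a quadratic drift that preserves a Gaussian measure, isotropic noise, and a noisy initial value. Our algorithm needs none of these but assumes weak nonlinearity, so neither class contains the other.

| Method | Nonlinearity | Noise | Test function | Query complexity |
|---|---|---|---|---|
| This paper, cases I and II | weak, odd, factorized | $\lVert B\rVert\le\sigma$ | polynomial, multi-time | $\tilde O((1+\alpha_A\tau)u/\epsilon_{\rm a})$ |
| This paper, case III | weak, general | $\lVert B\rVert_{\rm F}\le\sigma$ | polynomial, multi-time | $\tilde O((1+\alpha_A\tau)u/\epsilon_{\rm a})$ |
| CL [1] | weak, Eq. (2) | $\lVert B\rVert_{S_1}\le\sigma$ | linear, multi-time | $\tilde O((\alpha_AT)^{3/2}\sigma\sqrt T/\epsilon_{\rm a})$ |
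| Kolmogorov equation [7, 8] | quadratic, divergence-free | isotropic, with initial variance $v$ | low degree, one time | ${\rm poly}(T,\log N,1/\epsilon_{\rm a})\,e^{O(\lVert X_{\rm ini}\rVert^2/v)}$ |

*Table 1. Cost of additive error $\epsilon_{\rm a}$ for a normalized test function (see Assumption 6 and Remark 2). Here $u=\|X_{\rm ini}\|+\sigma\sqrt\tau$. The last row omits further model parameters.*

Other related work has different targets. Ref. [6] treats linear SDEs, Ref. [9] maps SDEs to Lindblad equations, and Ref. [10] treats ODEs forced by an Ornstein–Uhlenbeck process. For deterministic equations, Ref. [3] exploits entrywise nonlinearities and Ref. [5] uses dissipation to reduce the dependence on $T$.

Sec. 2 collects preliminaries. Sec. 3 constructs the algorithm and ends with the main result, Theorem 4. Sec. 4 proves lower bounds, and Sec. 5 concludes. Two longer proofs are in Appendix A.

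## 2 Preliminaries

### 2.1 Notation

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_{\rm F}$ for the Frobenius norm, and $\|\cdot\|_{S_1}$ for the Schatten 1-norm. A *contraction* is a possibly rectangular matrix with $\|M\|\le1$. The logarithmic norm $\mu(A)$ is the largest eigenvalue of $(A+A^T)/2$. The entrywise product of vectors is $x\circ y$.

For a random scalar, vector or tensor $Y$, we set $\|Y\|_{L^p}=(\mathbb E\|Y\|_{\rm F}^p)^{1/p}$. The degree $s$ of the drift and the degree $q$ of the test function are fixed. Implied constants depend only on them.

### 2.2 Gaussian inequalities

**Theorem 1** ([12, 15]). *Let $\omega$ be a finite-dimensional standard Gaussian vector. Let $h(\omega)$ be locally Lipschitz, with $h$ and its gradient $Dh$ of polynomial growth. Then ${\rm Var}\,h\le\|Dh\|_{L^2}^2$, and for $p\ge2$,*
$$
\|h\|_{L^p}^2\le\|h\|_{L^2}^2+\int_2^p\|Dh\|_{L^r}^2\,dr. \tag{3}
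$$

To check the constant in Eq. (3), note that $\frac d{dr}\|h\|_{L^r}^2=2r^{-2}\|h\|_{L^r}^{2-r}{\rm Ent}(|h|^r)$. The logarithmic Sobolev and Hölder inequalities bound the entropy by $\frac{r^2}2\|h\|_{L^r}^{r-2}\|Dh\|_{L^r}^2$.

### 2.3 Solution of stochastic differential equations

Let $\Phi(t,t')$ be the propagator of $\dot x=A(t)x$. If $\mu(A)\le-\eta$, then $\|\Phi(t,t')\|\le e^{-\eta(t-t')}$. A solution of Eq. (1) satisfies
$$
X_t=Z_t+\int_0^t\Phi(t,t')F(t')X_{t'}^{\otimes s}\,dt', \tag{4}
$$
where $Z$ is the solution for $F=0$. The process $Z$ is Gaussian, with
$$
\mathbb EZ_t=\Phi(t,0)X_{\rm ini},\qquad
{\rm Cov}(Z_t,Z_{t'})=\int_0^{\min\{t,t'\}}\!\Phi(t,t'')B(t'')B(t'')^T\Phi(t',t'')^Tdt''. \tag{5}
$$

### 2.4 Quantum building blocks

A unitary $V$ *block-encodes* $M$ with normalization $\alpha$ and error $\varepsilon$ if $\|M-\alpha(\langle0|\otimes I)V(|0\rangle\otimes I)\|\le\varepsilon$ [17]. The error is zero unless stated. Matrices are padded with zeros, and vectors count as one-column matrices, so state preparation is a special case.

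Time-dependent encodings are controlled by a time register. Every oracle may be controlled and inverted. As in Ref. [1], we neglect the rounding of real numbers held in registers.

We use linear combination of Hamiltonian simulation [18] in the following form.

**Theorem 2** ([19, Theorems 2–4], with [20]). *There is an absolute constant $\beta\ge1$ with the following property. Let $A'$ be a Lipschitz matrix function on $[0,1]$ with $\mu(A')\le0$, block-encoded with normalization $\alpha$. Its propagator over $[0,1]$ can be block-encoded with normalization $\beta$ and error $\varepsilon$ using $O((1+\alpha)\,{\rm polylog}((2+\alpha)/\varepsilon))$ queries. The number of gates per query is polynomial in the register sizes and $\log((2+\alpha)/\varepsilon)$.*

**Theorem 3** (overlap estimation [21]). *For a unitary $V$, the amplitude $\langle0|V|0\rangle$ can be estimated to error $\varepsilon$ with probability $1-\delta$ using $O(\varepsilon^{-1}\log(1/\delta))$ calls to $V$.*

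## 3 Quantum algorithm for nonlinear SDEs with full-rank noise

### 3.1 Assumptions

**Assumption 1.** We have $\mu(A(t))\le-\eta$ for some $\eta\ge0$, and a block-encoding $V_A$ of $A(t)$ with normalization $\alpha_A$. We know $\|X_{\rm ini}\|$, and an oracle $V_{\rm ini}$ prepares the normalized initial vector if it is nonzero.

Note that $\eta\le\alpha_A$. We define
$$
\tau=\int_0^Te^{-\eta t/2}dt,\qquad\text{so that}\qquad \tau\le\min\{T,2/\eta\},\quad \frac1\tau\le\frac\eta2+\frac1T. \tag{6}
$$
For $F$ and $B$, we use one of the next two assumptions, with $\sigma>0$.

**Assumption 2** (factorized nonlinearity). The degree $s\ge3$ is odd, and
$$
F(t)(x_1\otimes\cdots\otimes x_s)=\alpha_FG_0(t)\big[(G_1x_1)\circ\cdots\circ(G_sx_s)\big]. \tag{7}
$$
The matrices $G_0(t)\in\mathbb R^{N\times N'}$ and $G_1,\dots,G_s\in\mathbb R^{N'\times N}$ are block-encoded with normalization 1, and $G_0$ is Lipschitz in $t$. The matrix $B(t)B(t)^T$ is block-encoded with normalization $\sigma^2$. In particular, $\|B(t)\|\le\sigma$.

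Entrywise powers have this form with $G_1=\dots=G_s=I$. So do sparse tensors with a fixed pattern. Suppose that each value of each of the $s+1$ indices occurs in at most $d$ nonzero entries. Label these entries $F_a$, with indices $i_0(a),\dots,i_s(a)$ and $|F_a|\le F_{\max}$. Then Eq. (7) holds with
$$
(G_j)_{a,i}=\frac{\delta_{i,i_j(a)}}{\sqrt d},\qquad (G_0)_{i,a}=\frac{\delta_{i,i_0(a)}F_a}{\sqrt d\,F_{\max}},\qquad \alpha_F=d^{(s+1)/2}F_{\max}.
$$

**Assumption 3** (general nonlinearity). The matrix $F(t)$ is block-encoded with normalization $\alpha_F$. We have $\|B(t)\|_{\rm F}\le\sigma$, and the vector ${\rm vec}(B(t)B(t)^T)$ is encoded with normalization $\sigma^2$.

These are the oracles of Ref. [1], with a weaker norm condition on $B$. To exclude blow-up, we use one of two further assumptions.

**Assumption 4** (monotonicity). $\langle x-y,F(t)x^{\otimes s}-F(t)y^{\otimes s}\rangle\le0$ for all $x,y,t$.

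This guarantees a unique solution [16, Theorem 2.3.5].

**Assumption 5** (moment bound). Eq. (1) has a solution with $\|X_t\|_{L^{2q}}\le\sigma_X$ on $[0,T]$.

For $q=1$, this is the moment assumption of Ref. [1].

**Assumption 6.** The test function is
$$
f(X)=\sum_\nu p_\nu\prod_{j=1}^q\langle c_{\nu,j},X_{t_{\nu,j}}\rangle,
$$
where $(p_\nu)$ is a probability vector and $\|c_{\nu,j}\|\le1$. Oracles prepare $\sum_\nu\sqrt{p_\nu}|\nu\rangle$ and, given $(\nu,j)$, compute $t_{\nu,j}$ and encode $c_{\nu,j}$ with normalization 1.

Examples are time averages, correlations $X_t^iX_{t'}^j$, and $N^{-1}\sum_i(X_t^i)^4$. Every polynomial is a linear combination of such functions and a constant.

Let $\epsilon\in(0,1/e]$ and $u=\|X_{\rm ini}\|+\sigma\sqrt\tau$. We aim at additive error $\epsilon u^q$. Assumptions 1 and 6 are always in force, and we distinguish three cases.

- **Case I:** Assumptions 2 and 4 hold. Set $L=\log(1/\epsilon)$.
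- **Case II:** Assumptions 2 and 5 hold. Set $L=\log\big(N'(1+\alpha_AT)(1+\sigma_X/u)/\epsilon\big)$.
- **Case III:** Assumptions 3 and 5 hold. Set $L$ as in case II, with $N'=1$.

The weak-nonlinearity condition is
$$
\alpha_F\tau\Big(\|X_{\rm ini}\|+\sigma\sqrt{\tau L}\Big)^{s-1}\le c_0, \tag{8}
$$
where $c_0>0$ is a sufficiently small constant depending only on $s$ and $q$.

### 3.2 Tree expansion

#### 3.2.1 Expansion of the solution

Let $\mathcal T_n$ be the set of ordered rooted trees with $n$ internal vertices, each having $s$ children. Such a tree has $k_n=(s-1)n+1$ leaves. The Fuss–Catalan formula gives $|\mathcal T_n|=\binom{sn}n/k_n\le(es)^n$.

Given a process at each leaf, we assign to an internal vertex the process
$$
t\mapsto\int_0^t\Phi(t,t')F(t')\big(Y^1_{t'}\otimes\cdots\otimes Y^s_{t'}\big)dt',
$$
where $Y^1,\dots,Y^s$ belong to its children. Let $\mathcal I_{\mathfrak t}[Z]$ be the process at the top of the tree $\mathfrak t$ when all leaves carry $Z$. Let $\mathcal I_{\mathfrak t}[Z,X]$ be that process when the leaves preceding the last internal vertex in depth-first order carry $Z$, and the other leaves carry $X$.

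**Lemma 1.** *For every $K\ge0$,*
$$
X=X^{<K}+\sum_{\mathfrak t\in\mathcal T_K}\mathcal I_{\mathfrak t}[Z,X],\qquad X^{<K}:=\sum_{n<K}\sum_{\mathfrak t\in\mathcal T_n}\mathcal I_{\mathfrak t}[Z].
$$

*Proof.* For $K=0$, the only tree is a leaf carrying $X$. For the induction step, substitute Eq. (4) into the $X$-leaves of $\mathfrak t\in\mathcal T_K$ from left to right. This yields $\mathcal I_{\mathfrak t}[Z]$ and one further term for each $X$-leaf. In that term the leaf has become an internal vertex, and all earlier leaves carry $Z$. Each tree of $\mathcal T_{K+1}$ arises exactly once, from the tree obtained by turning its last internal vertex into a leaf. ∎

**Lemma 2.** *Let $\hat\Phi(t,t')=e^{\eta(t-t')/2}\Phi(t,t')$. This matrix is a contraction. For $\varepsilon\le1/e$, it can be block-encoded, controlled on $t'\le t$, with normalization $\beta$ and error $\varepsilon$, using $O((1+\alpha_A\tau)\,{\rm polylog}((2+\alpha_A\tau)/\varepsilon))$ queries to $V_A$.*

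*Proof.* We have $\|\hat\Phi(t,t')\|\le e^{-\eta(t-t')/2}$. So we may encode zero if $t-t'$ exceeds $t_*=\min\{T,(2/\eta)\log(1/\varepsilon)\}=O(\tau\log(1/\varepsilon))$. Otherwise, apply Theorem 2 to the generator $\theta\mapsto(t-t')\big(A(t'+\theta(t-t'))+\eta I/2\big)$. It has nonpositive logarithmic norm and a block-encoding with normalization $2\alpha_At_*$. ∎

#### 3.2.2 Moments of a tree

**Definition 1.** A *Hadamard tree* is a vector-valued multilinear function of vector variables $y_a$, one for each leaf $a$ of a tree in $\mathcal T_n$. A leaf has value $My_a$. An internal vertex has value $M(v_1\circ\cdots\circ v_s)$, where $v_1,\dots,v_s$ are the values of its children. Each vertex has its own deterministic contraction $M$.

**Definition 2.** A vector function $\xi(\theta,\omega)$ of $\theta\in[0,1]$ and a finite-dimensional standard Gaussian vector $\omega$ is *$(b,\ell)$-admissible* if $\xi(0,-\omega)=-\xi(0,\omega)$ and
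$$
\|\xi(\theta,\omega)-\xi(\theta',\omega')\|\le b|\theta-\theta'|+\ell\|\omega-\omega'\|.
$$

The following bound involves no dimension and assumes no independence between the leaves. It is proved in Appendix A.1.

**Lemma 3.** *Let $s$ be odd, and let $v$ be a Hadamard tree with $n$ internal vertices and $k$ leaves. Let $\xi^1,\dots,\xi^k$ be $(b,\ell)$-admissible functions of the same $(\theta,\omega)$, with $\ell>0$. For all $\|c\|\le1$, $p\ge2$ and $\theta\in[0,1]$,*
$$
\big\|\langle c,v(\xi^1,\dots,\xi^k)\rangle\big\|_{L^p}\le s^n\Big[\sqrt e\,\big(b+\ell\sqrt{pk}\big)\Big]^k .
$$

#### 3.2.3 Truncation error

In case I, the nonlinear solution is an odd Lipschitz function of the initial value and the noise. Lemma 3 therefore applies to the remainder in Lemma 1. Cases II and III need an additional cutoff argument. The result is proved in Appendix A.2.

**Lemma 4.** *There is a constant $C_1$ such that, in each of cases I–III, Eq. (8) and $K=\lceil C_1\log(1/\epsilon)\rceil$ imply*
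$$
|\mathbb Ef(X)-\mathbb Ef(X^{<K})|\le\epsilon u^q/2 .
$$

### 3.3 Estimating the expectation

Since $X^{<K}$ is a polynomial in the Gaussian process $Z$, Wick's theorem writes $\mathbb Ef(X^{<K})$ as a sum over $\nu$ and over *diagrams*. A diagram $\mathcal D$ consists of $q$ trees, each with fewer than $K$ internal vertices, and a set of disjoint pairs of leaves. A pair contributes the covariance in Eq. (5), and an unpaired leaf contributes the mean.

Suppose that $\mathcal D$ has $n$ internal vertices, $k=(s-1)n+q$ leaves and $d$ pairs. It contains $n+k$ propagators and $n+d$ time integrals. We parametrize the integrals by gaps $h\ge0$:

- An internal vertex has its parent's time minus its gap. The top of tree $j$ uses $t_{\nu,j}$ as the parent's time.
- A leaf has its parent's time.
- A pair has the earlier of its two leaf times minus its gap.

Let ${\rm val}(\nu,\mathcal D,h)$ be the integrand after the replacements
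$$
\Phi\to\hat\Phi/\beta,\qquad F\to F/\alpha_F,\qquad BB^T\to BB^T/\sigma^2,\qquad X_{\rm ini}\to X_{\rm ini}/\|X_{\rm ini}\| .
$$
Draw the gaps independently with density $e^{-\eta h/2}/\tau$ on $[0,T]$, and set
$$
w_{\mathcal D}=\beta^{n+k}(\alpha_F\tau)^n(\sigma^2\tau)^d\|X_{\rm ini}\|^{k-2d}.
$$

**Lemma 5.** *There is an explicit factor $\gamma=\gamma(\nu,\mathcal D,h)\in[0,1]$ such that*
$$
\mathbb Ef(X^{<K})=\sum_\nu p_\nu\sum_{\mathcal D}w_{\mathcal D}\,\mathbb E_h[\gamma\,{\rm val}(\nu,\mathcal D,h)].
$$
*Under the hypotheses of Lemma 4, $\mathcal W:=\sum_{\mathcal D}w_{\mathcal D}=O(u^q)$.*

*Proof.* Writing $\Phi(t,t')=e^{-\eta(t-t')/2}\hat\Phi(t,t')$ produces at least one factor $e^{-\eta h/2}$ for every gap. We absorb one such factor into each density. Let $\gamma$ be the product of the remaining exponentials if all times are nonnegative, and zero otherwise. This gives the identity.

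There are $\binom k{2d}(2d-1)!!\le\binom k{2d}k^d$ ways to choose $d$ pairs, and at most $(n+1)^{q-1}(es)^n$ ways to choose the trees. By the binomial theorem,
$$
\mathcal W\le\sum_{n\le qK}(n+1)^{q-1}\Big[es\beta^s\alpha_F\tau\big(\|X_{\rm ini}\|+\sigma\sqrt{\tau k}\big)^{s-1}\Big]^n(\beta u\sqrt k)^q .
$$
Here $k=O(L)$, so the bracket is at most $1/2$ when $c_0$ is small. The sum is then $O(u^q)$. ∎

**Lemma 6.** *There is a circuit, controlled on $(\nu,\mathcal D,h)$, whose all-zero amplitude is ${\rm val}(\nu,\mathcal D,h)+O(K\varepsilon)$. It makes $O(K)$ calls to the encoding of Lemma 2 with error $\varepsilon$, and $O(K)$ calls to the other oracles.*

*Proof.* First suppose that the encoding of $\hat\Phi$ is exact.

Under Assumption 3, use one register per leaf. Prepare the initial vector on each unpaired leaf and ${\rm vec}(BB^T)/\sigma^2$ on each pair. Apply the encodings of $\hat\Phi$ and $F$ from the leaves upward, with fresh ancillas. Finally, apply the inverse encodings of the $c_{\nu,j}$. The all-zero amplitude is the required value.

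Under Assumption 2, view the diagram as a multigraph, with loops allowed. Besides the internal vertices, it has *terminals* of degree one: one above each tree, carrying $c_{\nu,j}$, and one at each unpaired leaf, carrying the normalized initial vector. The two edges leading to a pair of leaves are merged into one.

By Eq. (7), every edge $e=(x,y)$ carries a matrix $M_e$ that is a product of $O(1)$ factors. Each factor is one of $G_j$, $\hat\Phi/\beta$, $BB^T/\sigma^2$, or a transpose of these. Hence $M_e$ and $M_e^T$ have encodings with normalization 1. If $z_x$ is the vector at terminal $x$, then
$$
{\rm val}=\sum_{(i_x)}\ \prod_{e=(x,y)}(M_e)_{i_x,i_y}\prod_{x\text{ terminal}}(z_x)_{i_x}, \tag{9}
$$
with one summation index for each vertex.

Every internal vertex has even degree $s+1$, and every connected component contains a terminal. Join an auxiliary vertex to all terminals. The resulting graph is connected and has only even degrees, so it has an Euler tour. Deleting the auxiliary vertex splits the tour into trails that begin and end at terminals and together use each edge once.

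Give each trail a *walker* register and each internal vertex a *memory* register, all initially zero. Process the trails one after another. For each trail, encode its first terminal vector on the walker, apply the edge encodings in order with fresh ancillas, and apply the inverse encoding of its last terminal vector.

Each internal vertex is visited $(s+1)/2\ge2$ times in total. At these visits, do the following.

1. At the first visit, XOR the walker into the memory.
2. At each intermediate visit, flip a fresh flag if the walker and the memory differ.
3. At the last visit, XOR the walker into the memory again.

Expand the all-zero amplitude as a sum over computational basis paths. The memory and flags of a vertex end at zero exactly when the same index occurred at all visits to it. The surviving paths are therefore precisely the terms of Eq. (9).

Both constructions work for arbitrary contractions in place of the matrices $\hat\Phi/\beta$. So the value is a multilinear function of these matrices, bounded by the product of their norms. Replacing them one at a time by their approximations changes it by $O(K\varepsilon)$.

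The list of operations is computable from $\mathcal D$ in ${\rm poly}(K)$ time. To control the circuit on this list, use $O(K)$ slots. Each slot contains one controlled call to each encoding and its inverse, with controlled swaps to route the registers. ∎

We can now state the main result.

**Theorem 4.** *Suppose that one of cases I–III holds, together with Eq. (8), and let $\delta\in(0,1/2)$. There is a quantum algorithm whose output $\hat\mu_f$ satisfies $|\hat\mu_f-\mathbb Ef(X)|\le\epsilon u^q$ with probability at least $1-\delta$. It makes*
$$
O\!\left(\frac{1+\alpha_A\tau}{\epsilon}\,{\rm polylog}\Big(\frac{2+\alpha_A\tau}{\epsilon}\Big)\log\frac1\delta\right) \tag{10}
$$
*queries to $V_A$, and $O(\epsilon^{-1}\log(1/\epsilon)\log(1/\delta))$ queries to each other oracle. Its gate count exceeds Eq. (10) by a factor polynomial in $\log(1/\epsilon)$ and the register sizes.*

*Proof.* We use the following procedure.

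> **Algorithm 1**
>
> 1. Set $K$ as in Lemma 4 and compute $\mathcal W$.
> 2. Construct a unitary $V$ as follows. Prepare a superposition over $\nu$, $\mathcal D$ and $h$, with probabilities $p_\nu$, $w_{\mathcal D}/\mathcal W$ and the gap densities. Rotate an ancilla so that its $|0\rangle$ amplitude is $\gamma$. Run the circuit of Lemma 6. Undo the preparation.
> 3. Estimate $\langle0|V|0\rangle$ to error $\epsilon u^q/(4\mathcal W)$ by Theorem 3. Output $\mathcal W$ times the real part.

The preparation in step 2 is efficient. The weight $w_{\mathcal D}$ depends only on the tree sizes and $d$, which take ${\rm poly}(K)$ joint values. A classical circuit can draw these values, then draw uniform trees by recursive counting, and then draw a uniform pairing and the gaps. We run it reversibly on a uniform superposition of random bits.

By Lemmas 5 and 6,
$$
\mathcal W\langle0|V|0\rangle=\mathbb Ef(X^{<K})+O(K\varepsilon u^q).
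$$
Take $\varepsilon$ to be a small multiple of $\epsilon/K$, so that the last term is at most $\epsilon u^q/4$. Lemma 4 and step 3 then give total error at most $\epsilon u^q$.

Since $\mathcal W=O(u^q)$, step 3 uses $V$ only $O(\epsilon^{-1}\log(1/\delta))$ times. Lemmas 2 and 6 give the stated costs. ∎

**Remark 1.** Consider the Langevin equation
$$
dX_t=(AX_t-\lambda\,X_t\circ X_t\circ X_t)\,dt+\sigma\,dW_t,
$$
with $\lambda\ge0$, $\eta>0$, and $N$ independent noises. It belongs to case I. Theorem 4 applies for all $N$ and $T$ as soon as
$$
\lambda\Big(\|X_{\rm ini}\|^2+\frac{\sigma^2}\eta\log\frac1\epsilon\Big)\le c_0'\eta
$$
for a constant $c_0'>0$, and it uses $\tilde O(\alpha_A/(\eta\epsilon))$ queries. In contrast, Eq. (2) requires $\lambda=O(\eta e^{-\eta T}/(N^2\sigma^2T))$.

**Remark 2.** Ref. [1] uses the test function $\sum_{n=1}^r\langle C_n,X_{t_n}\rangle$, with $r=\tilde\Theta(\alpha_AT)$ and an oracle for $|C\rangle\propto\sum_n|n\rangle C_n$. Our circuit accepts this oracle too. Start from the uniform superposition over $n$, let the register at the top of the tree be an output, and finish by undoing the preparation of $|C\rangle$. This estimates the expectation divided by $\sqrt r\|C\|_{\rm F}$, which Table 1 normalizes to 1.

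Under the hypotheses of Ref. [1], $\|X_{\rm ini}\|+\sigma\sqrt{\tau L}=O(U)$ in case III. So Eq. (2) makes the left side of Eq. (8) $O(e^{-\eta T})$. Case III thus contains the regime of Ref. [1], with the same oracles, up to a constant factor in $\alpha_F$.

## 4 Lower bounds

We next show that the cost in Theorem 4 is nearly optimal and examine which hypotheses are needed.

**Theorem 5.** *Consider algorithms that estimate one coordinate of $\mathbb EX_t$ to error $\epsilon u$ with probability $2/3$. Let $\epsilon$ be sufficiently small and $0<\alpha_F\le1$.*

*(a) If $\alpha_A\tau\ge6$, then $\Omega(\alpha_A\tau/\epsilon)$ queries to $V_A$ are necessary in each of cases I–III.*

*(b) Suppose that case II is relaxed to allow even $s$, or to allow any $F$ block-encoded with normalization $\alpha_F$. Then $\Omega(\alpha_F\sqrt N/\epsilon)$ queries are necessary whenever this quantity is large. This holds with $T=\tau=\sigma=\|X_{\rm ini}\|=1$ and $\sigma_X=O(\sqrt N)$.*

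*(c) Let $s$ be odd, and omit Eq. (8) from case II or III. Then $\Omega\big(\exp[c\,\alpha_F\log^{(s-1)/2}(1/\epsilon)]\big)$ queries are necessary, for a constant $c>0$. This holds with $N=3$, $T=\tau=\sigma=\|X_{\rm ini}\|=1$ and $\sigma_X=O(1)$.*

In (b), Eq. (8) is satisfied with $\alpha_F=1/{\rm polylog}(N/\epsilon)$, which gives the bound $\tilde\Omega(\sqrt N/\epsilon)$. In (c), the bound is superpolynomial in $1/\epsilon$ for $s\ge5$ and every fixed $\alpha_F$. For these degrees, a smallness condition in cases II and III must depend on the accuracy.

*Proof.* We use the hybrid argument [22], in the spirit of the state-discrimination bounds of Refs. [2, 4]. Suppose that two instances differ only in one oracle, by $\Delta$ in operator norm, and that their answers differ by more than $2\epsilon u$. Then $\Omega(1/\Delta)$ queries to that oracle are necessary. Matrices of norm at most $1/2$ and at distance $\Delta$ have standard unitary dilations at distance $O(\Delta)$. Below, $u=2$ and $C$ denotes a large constant.

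(a) Take $F=B=0$, $\sigma=\tau^{-1/2}$, $X_{\rm ini}=(1,0)^T$, and
$$
A=\begin{pmatrix}-\eta&-\vartheta\\ \vartheta&-\eta\end{pmatrix},\qquad\vartheta\in\{0,C\epsilon/\tau\}.
$$
Then $\|A\|\le3/\tau\le\alpha_A/2$. The second coordinate at time $\tau$ is $e^{-\eta\tau}\sin(\vartheta\tau)$, and $\eta\tau\le2$. The answers differ by more than $4\epsilon$, while the oracles differ by $O(\epsilon/(\alpha_A\tau))$.

(b) Take $A=0$ and coordinates $(x,z,y,y')$ with $y,y'\in\mathbb R^M$ and $M=\lfloor N/2\rfloor-1$. Let $x\equiv1$, start the other coordinates at zero, and put $s'=2\lfloor s/2\rfloor$. With independent Brownian motions $W,W'$, define
$$
dy=\sqrt{\tfrac14+\vartheta}\;dW,\qquad dy'=\tfrac12dW',\qquad dz=\frac{\alpha_Fx^{s-s'}}{\sqrt{2M}}\sum_{i=1}^M\big(y_i^{s'}-(y_i')^{s'}\big)dt .
$$
The matrix $F$ has one nonzero row, of norm $\alpha_F$. For even $s$, it has the form (7).

The Gaussian moments give $\mathbb Ez_1=\Theta(\alpha_F\sqrt M\vartheta)$ for $0\le\vartheta\le1/4$. Compare $\vartheta=0$ with $\vartheta=C\epsilon/(\alpha_F\sqrt M)$. The answers differ by more than $4\epsilon$, while the matrices $BB^T$ differ by $\vartheta$. In both instances, $\mathbb E\|X_t\|^2=O(N)$.

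(c) Take $A=0$, $X_{\rm ini}=(\pm\vartheta,0,\sqrt{1-\vartheta^2})^T$, and
$$
dx=\tfrac{\alpha_F}2\big(y^{s-1}x-x^s\big)dt,\qquad dy=dW,\qquad dz=0 .
$$
This has the form (7) with $N'=2$. Since $|x_t|\le\max\{1,\sup_{t'\le1}|y_{t'}|\}$, Assumption 5 holds. The sign of $x$ never changes, and the two instances have opposite values of $x_t$.

Put $a=(s-1)\alpha_F/2$. The variable $v=x^{1-s}>0$ satisfies $\dot v=a(1-y^{s-1}v)$, so
$$
v_1\le\vartheta^{1-s}\exp\Big(-a\int_0^1y_t^{s-1}dt\Big)+a .
$$
For $H\ge1$, the event that $y_t\ge H$ throughout $[1/2,1]$ has probability at least $e^{-CH^2}$. Choose $\vartheta=\exp(-\alpha_FH^{s-1}/4)$. On this event, $v_1\le1+a\le2^{s-1}$, so $|x_1|\ge1/2$.

With $H^2=\log(1/\epsilon)/(2C)$, the two values of $\mathbb Ex_1$ differ by at least $\sqrt\epsilon>4\epsilon$. The oracles $V_{\rm ini}$ can be chosen to differ by $O(\vartheta)$. ∎

## 5 Summary

We have given a quantum algorithm for multi-time polynomial expectations of weakly nonlinear SDEs, with query complexity optimal up to logarithms. For odd factorized nonlinearities, it allows noise on all $N$ coordinates with no increase in queries. For general nonlinearities, it improves the CL-based algorithm in the test functions, the noise norm, and the dependence on $T$.

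We have not optimized $c_0$, and Eq. (8) still depends logarithmically on the accuracy. Theorem 5(c) shows that some dependence on the accuracy is unavoidable in general. Whether it can be removed for cubic or for monotone drifts with full-rank noise remains open.

## Appendix A. Proofs

### A.1 Proof of Lemma 3

Fix $R\ge\ell$ and put $\kappa=\ell^2/R^2$. Let $w=(w_i)$ be a vector of multilinear forms in the variables $(y_a)_{a\in\Lambda}$. For $S\subseteq\Lambda$, let $\nabla_Sw_i$ be the tensor obtained by differentiating once in each $y_a$ with $a\in S$. Evaluate the remaining variables at $y_a=\xi^a(\theta,\omega)$, and define
$$
[w]_p^2=\sup_{\theta}\ \max_{S\subseteq\Lambda}\ R^{2|S|}\sum_i\|\nabla_Sw_i\|_{L^p}^2 .
$$
A scalar form counts as a vector of length one. These quantities are finite because the $\xi^a$ are Lipschitz. We establish three properties.

**Contractions.** If $M$ is a deterministic contraction, then $[Mw]_2\le[w]_2$. Indeed, for $p=2$ the sum over $i$ is an expected squared Frobenius norm.

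**Change of exponent.** For $p\ge2$,
$$
[w]_p\le e^{\kappa(p-2)|\Lambda|^2/2}\,[w]_2. \tag{11}
$$
To prove this, let $h(\omega)=\|\nabla_Sw_i\|_{\rm F}$. The chain rule and the Lipschitz bound on each $\xi^a$ give, almost everywhere,
$$
\|Dh\|\le\ell\sum_{a\in\Lambda\setminus S}\|\nabla_{S\cup\{a\}}w_i\|_{\rm F}.
$$
By Eq. (3) and the Minkowski and Cauchy–Schwarz inequalities,
$$
\|\nabla_Sw_i\|_{L^p}^2\le\|\nabla_Sw_i\|_{L^2}^2+\ell^2|\Lambda|\sum_{a\in\Lambda\setminus S}\int_2^p\|\nabla_{S\cup\{a\}}w_i\|_{L^r}^2\,dr .
$$
Multiply by $R^{2|S|}$, sum over $i$, and take the suprema. This gives $[w]_p^2\le[w]_2^2+\kappa|\Lambda|^2\int_2^p[w]_r^2\,dr$. Grönwall's inequality yields Eq. (11).

**Products.** Let $v$ and $w$ depend on disjoint sets of $j_1$ and $j_2$ variables. Then
$$
[v\circ w]_2\le e^{2\kappa j_1j_2}\,\max_i[v_i]_2\,[w]_2. \tag{12}
$$
This is immediate if $j_1j_2=0$. Otherwise, split $S=S_1\cup S_2$ according to the two variable sets, so that $\nabla_S(v_iw_i)=\nabla_{S_1}v_i\otimes\nabla_{S_2}w_i$. Take $p_1=2+2j_2/j_1$ and $p_2=2+2j_1/j_2$, which satisfy $1/p_1+1/p_2=1/2$. Hölder's inequality gives $[v\circ w]_2\le\max_i[v_i]_{p_1}[w]_{p_2}$. Applying Eq. (11) to each factor costs $e^{\kappa j_1j_2}$, which proves Eq. (12).

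**Induction.** We show by induction on $n$ that $P=\langle c,v\rangle$ satisfies
$$
[P]_2\le s^n(b+R)^ke^{\kappa k^2}. \tag{13}
$$
Fix a leaf $a$, and let $d_a$ be the number of internal vertices on its path to the top. The vector $\nabla_aP$ is obtained from $c$ by moving down this path. On the way, we apply transposed contractions and multiply entrywise by the values of the subtrees hanging off the path.

These subtrees have $n-d_a$ internal vertices and $k-1$ leaves in total. Each entry of their values obeys Eq. (13) by the induction hypothesis. (For $n=0$, there are no such subtrees.) Let $j_1,j_2,\dots$ be their leaf numbers. Repeated use of Eq. (12) produces the exponent
$$
\kappa\Big(\sum_lj_l^2+2\sum_{l<l'}j_lj_{l'}\Big)=\kappa(k-1)^2 .
$$
Hence $[\nabla_aP]_2\le s^{n-d_a}(b+R)^{k-1}e^{\kappa k^2}$. Every internal vertex has $s$ children, so $\sum_as^{-d_a}=1$. Therefore
$$
\Sigma:=\sum_a[\nabla_aP]_2\le s^n(b+R)^{k-1}e^{\kappa k^2}.
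$$

If $S$ contains some $a$, then $R^{|S|}\|\nabla_SP\|_{L^2}\le R[\nabla_aP]_2\le R\Sigma$.

It remains to treat $S=\emptyset$. Since $s$ is odd, $k$ is odd, and so $\mathbb EP=0$ at $\theta=0$. Integrating $|\partial_\theta P|\le b\sum_a\|\nabla_aP\|$ gives $|\mathbb EP|\le b\Sigma$ for every $\theta$. Theorem 1 gives $\sqrt{{\rm Var}\,P}\le\ell\Sigma\le R\Sigma$. Thus $\|P\|_{L^2}\le(b+R)\Sigma$, which proves Eq. (13).

Finally, Eqs. (11) and (13) give $\|P\|_{L^p}\le s^n(b+R)^ke^{\kappa pk^2/2}$. Choosing $R=\ell\sqrt{pk}$ proves the lemma. ∎

### A.2 Proof of Lemma 4

Put
$$
b=e\|X_{\rm ini}\|,\qquad \ell=e\sigma\sqrt\tau,\qquad U_p=\sqrt e\,(b+\ell\sqrt p),\qquad r=C_2L,\qquad H=eU_r .
$$
The constants $C_1,C_2\ge2$ are chosen below. Once they are fixed, we have $K,r=O(L)$, so a small enough $c_0$ in Eq. (8) guarantees
$$
es^2\alpha_F\tau\,U_{2qk_K}^{s-1}\le\tfrac12,\qquad s\alpha_F\tau H^{s-1}\le\tfrac12 . \tag{14}
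$$
Given Eq. (14), the implied constants below do not depend on $C_1$ or $C_2$.

Let $\bar X$ solve Eq. (1) with the nonlinear term replaced by $g(t,x)$, defined as follows.

- In case I, $g=Fx^{\otimes s}$, so $\bar X=X$.
- In case II, $g=\alpha_FG_0[\chi(G_1x)\circ\cdots\circ\chi(G_sx)]$, where $\chi$ clips each entry to $[-H,H]$.
- In case III, $g=F\chi(x)^{\otimes s}$, where $\chi$ projects onto the ball of radius $H$.

In cases II and III, $g(t,0)=0$, and $g$ has Lipschitz constant at most $s\alpha_FH^{s-1}\le1/(2\tau)$.

**Moments of the trees.** Let $\mathcal I$ be the process of a tree in $\mathcal T_n$ whose leaves carry $Z$ or $\bar X$. We claim that, for $\|c\|\le1$ and $p\ge2$,
$$
\|\langle c,\mathcal I_t\rangle\|_{L^p}\le(s\alpha_F\tau)^n\,U_{pk_n}^{k_n}. \tag{15}
$$
Fix the gaps of the internal vertices. The integrand is $\alpha_F^n\prod e^{-\eta h/2}$ times a multilinear form built from $c$, $\hat\Phi$ and $F/\alpha_F$. The scalar factor integrates to at most $(\alpha_F\tau)^n$. By Minkowski's inequality, it suffices to bound the $L^p$ norm of the form by $s^nU_{pk_n}^{k_n}$.

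In cases I and II, the form is $\langle c,v\rangle$ for a Hadamard tree $v$. Replace $X_{\rm ini}$ by $\theta X_{\rm ini}$, and replace $W$ by its piecewise linear interpolation on a finite grid. Then $\dot W\in L^2([0,T];\mathbb R^m)$ is an isometric linear function of a finite standard Gaussian vector $\omega$.

In both cases, $g$ is odd and $\langle x-y,g(t,x)-g(t,y)\rangle\le\|x-y\|^2/\tau$. By Eq. (6), the difference $\Delta_t$ between the solutions for $(\theta,\omega)$ and $(\theta',\omega')$ obeys
$$
\frac d{dt}\|\Delta_t\|\le\Big(\frac1T-\frac\eta2\Big)\|\Delta_t\|+\sigma\|\dot W_t-\dot W_t'\| .
$$
The Grönwall and Cauchy–Schwarz inequalities give $\|\Delta_t\|\le b|\theta-\theta'|+\ell\|\omega-\omega'\|$. At $\theta=0$, the solution is odd in $\omega$. So $\bar X_t$ is $(b,\ell)$-admissible, and so is $Z_t$, by taking $g=0$. Lemma 3 now gives the required bound.

As the grid is refined, $\int_0^\cdot B\,dW$ converges uniformly on almost every path, by integration by parts. The solutions converge too, because the drift is locally Lipschitz. Fatou's lemma transfers the bound to the limit.

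In case III, the Gaussian moment bound gives $\|Z_t\|_{L^p}\le\|X_{\rm ini}\|+\sigma\sqrt{\tau p}$. Duhamel's formula and $\|g(t,x)\|\le\|x\|/(2\tau)$ give
$$
\sup_t\|\bar X_t\|_{L^p}\le2\sup_t\|Z_t\|_{L^p}\le U_p .
$$
The form is bounded by the product of the norms of its arguments. Hölder's inequality completes the proof of Eq. (15).

**The remainder.** By Eqs. (14) and (15), for $n\le K$ the sum over $\mathcal T_n$ has $L^{2q}$ norm at most $2^{-n}U_{2qk_n}=O(2^{-n}\sqrt{n+1}\,u)$ in every unit direction. Define
$$
\tilde X=X^{<K}+\sum_{\mathfrak t\in\mathcal T_K}\mathcal I_{\mathfrak t}[Z,\bar X].
$$
Then
$$
\|\langle c,X_t^{<K}\rangle\|_{L^{2q}}=O(u),\qquad\|\langle c,\tilde X_t-X_t^{<K}\rangle\|_{L^{2q}}=O(2^{-K}\sqrt K\,u).
$$
Telescoping the products in $f$ and applying Hölder's inequality, we obtain
$$
\|f(\tilde X)\|_{L^2}=O(u^q),\qquad|\mathbb Ef(\tilde X)-\mathbb Ef(X^{<K})|=O(2^{-K}\sqrt K\,u^q). \tag{16}
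$$
Choose $C_1$ so that the last quantity is at most $\epsilon u^q/4$. In case I, Lemma 1 gives $\tilde X=X$, and the proof is complete.

**Removing the cutoff.** In case II, let $Y$ be one of the $sN'$ scalar processes $(G_j\bar X)_i$. In case III, let $Y=\bar X$. Write $dY_t=J_t\,dt+\Gamma_t\,dW_t$. Then
$$
\|\Gamma_t\|_{\rm F}\le\sigma,\qquad\|Y_t\|_{L^r}\le U_r,\qquad\|J_t\|_{L^r}\le(\alpha_A+1/\tau)U_r .
$$
In case III, the moment bounds follow from the estimate on $\bar X$ above. In case II, they follow from Lemma 3 with $n=0$ and the same limit argument, because $x\mapsto Ax+g(t,x)$ is odd and $(\alpha_A+1/\tau)$-Lipschitz.

Let $\zeta$ be the first time at which $\|Y_t\|\ge H$. Apply Itô's formula to $\|Y_t\|^r$, stopped at $\min\{\zeta,T\}$. Using Hölder's inequality and $U_r^2\ge r\sigma^2\tau$, we get
$$
\begin{aligned}
H^r\,\mathbb P(\zeta\le T)&\le\|Y_0\|^r+\int_0^T\mathbb E\Big[r\|Y_t\|^{r-1}\|J_t\|+\tfrac{r^2}2\sigma^2\|Y_t\|^{r-2}\Big]dt\\
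&\le U_r^r\big(1+rT(\alpha_A+2/\tau)\big).
\end{aligned}
$$
By Eq. (6), $T(\alpha_A+2/\tau)\le2(1+\alpha_AT)$. Hence the probability that the cutoff ever acts is at most
$$
\pi_*=3sN'r(1+\alpha_AT)e^{-r}.
$$
Outside this event, $\bar X=X$ by local uniqueness, and so $\tilde X=X$ by Lemma 1. The Cauchy–Schwarz inequality, Assumption 5 and Eq. (16) give
$$
|\mathbb Ef(X)-\mathbb Ef(\tilde X)|\le\sqrt{\pi_*}\,\big(\sigma_X^q+O(u^q)\big).
$$
By the definition of $L$, this is at most $\epsilon u^q/4$ for a large enough $C_2$. Adding the error in Eq. (16) proves the lemma. ∎
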